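\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Reconstructing every point set from the distances along an expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $k$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$, and place its vertices arbitrarily in $\R^d$. We show that the edge lengths determine the distances among all but $2(d+1)\lambda n/k$ of the points, even when competing placements may use any number of dimensions. If the points are in general position and $\lambda\le k/(4d+4)$, then every distance is determined. Both bounds are optimal up to a constant factor. We also prove a version with noisy and corrupted lengths, and give a polynomial-time reconstruction algorithm, which solves a problem of Montgomery, Nenadov, Portier and Szab\'o.

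In the other direction, we disprove their conjecture that a random $4$-regular graph is globally rigid in $\R$.
\end{abstract}

\section{Introduction}

Benjamini and Tzalik \cite{BT} asked how much of a finite point set can be recovered from some of its pairwise distances when the points are not assumed to be generic. Most work on this question fixes points on a line and then reveals distances at random. Here we fix the graph first, and let an adversary choose the points in any dimension.

Let $G=(V,E)$ be a graph and let $f\colon V\to\R^d$ be any map. A \emph{realisation} is a map $g\colon V\to\R^D$, for any $D$, with $\|g(u)-g(v)\|=\|f(u)-f(v)\|$ for all $uv\in E$. A set $U\subseteq V$ is \emph{universally reconstructible} if every realisation satisfies this equality for all $u,v\in U$. If this holds for $U=V$, then $(G,f)$ is \emph{universally rigid}. This is stronger than reconstructibility in the sense of \cite{BT,GIMPS,Por}, where $D=d$.

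We say that $f$ is in \emph{general position} if any $d+1$ of its points are affinely independent. An \emph{$(n,k,\lambda)$-graph} is a $k$-regular graph on $n$ vertices in which all adjacency eigenvalues except the largest lie in $[-\lambda,\lambda]$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be an $(n,k,\lambda)$-graph and let $f\colon V\to\R^d$ be arbitrary. Then some set of at least $(1-2(d+1)\lambda/k)n$ vertices is universally reconstructible. If $f$ is in general position and $\lambda\le k/(4d+4)$, then $(G,f)$ is universally rigid.
\end{theorem}

Both statements are optimal up to a constant factor, as we show in Section~\ref{sec:proofs}. The Ramanujan graphs of \cite{LPS} thus give explicit graphs of degree $O(d^2/\eps^2)$ which reconstruct a $(1-\eps)$-proportion of every point set in $\R^d$. They also give graphs of degree $O(d^2)$ and arbitrarily large girth which are universally rigid for every point set in general position.

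The conclusion is stable, with constants that do not depend on the geometry of the points.

\begin{theorem}\label{thm:stable}
Let $G$ be an $(n,k,\lambda)$-graph, $f\colon V\to\R^d$ and $g\colon V\to\R^D$. Suppose that the squared lengths given by $f$ and $g$ differ by at most $\delta$ on all but a $\gamma$-proportion of the edges. Then, after deleting at most
\[
\Big(3(d+1)\lambda/k+\sqrt{2(d+1)\gamma}\Big)n
\]
vertices, the squared distances given by $f$ and $g$ differ by at most $4\delta k/\lambda$ on every pair.
\end{theorem}

Finding points with prescribed edge lengths is NP-hard, even on the line \cite{Sax}. On an expander there are no hard instances of the following reconstruction problem.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm with the following properties. Its input is a graph $G$, an integer $L$, and the squared edge lengths of some $f\colon V\to\R^d$ whose squared distances are all integers of size at most $L$. In time polynomial in $n$ and $\log L$, it outputs a set $U$ and the squared distances of $f$ within $U$. If $G$ is an $(n,k,\lambda)$-graph, then $|U|\ge(1-6(d+1)\lambda/k)n$. If also $f$ is in general position and $\lambda\le k/(12d+12)$, then $U=V$.
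\end{theorem}

We now compare these results with earlier work. For a fixed point set on the line, Gir\~ao, Illingworth, Michel, Powierski and Scott \cite{GIMPS} found the threshold at which $G(n,p)$ reconstructs every point. Portier \cite{Por} proved that $p=(1+\eps)/n$ reconstructs linearly many points, and Zakharov \cite{Zak} that it reconstructs almost all of the $2$-core. Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} showed that random graphs and good expanders reconstruct all point sets on the line simultaneously. Their argument uses the order of $\R$, and they asked for an efficient algorithm. For $d\ge2$, Barnes, Petr, Portier, Randall Shaw and Sergeev \cite{BPPRS} reconstructed almost all of a fixed point set when $p>n^{-2/(d+4)}$. For random graphs our method gives the following.

\begin{theorem}\label{thm:random}
\begin{enumerate}
\item There is an absolute constant $C$ such that, with high probability, $G(n,p)$ has the following property. For every $d$ and every $f\colon[n]\to\R^d$, some set of at least $(1-Cd/\sqrt{np})n$ vertices is universally reconstructible.
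\item Fix $d$. With high probability, as soon as the random graph process has minimum degree $d+1$, it is universally rigid for every $f$ in general position in $\R^d$.
\end{enumerate}
In both cases the algorithm of Theorem~\ref{thm:alg} recovers the distances within a set of the stated size.
\end{theorem}

In particular $p=\omega(1/n)$ suffices in every fixed dimension, as asked in \cite{GIMPS,Por}. The algorithmic problem of \cite{MNPS} is solved in Corollary~\ref{cor:line}.

Our second main result concerns small degrees. Following \cite{MNPS,Por}, call $G$ \emph{globally rigid in $\R$} if any two injective maps $V\to\R$ with the same edge lengths are congruent. It was shown in \cite{MNPS} that random cubic graphs do not have this property, and conjectured that random $4$-regular graphs do. This conjecture fails in a strong sense.

\begin{theorem}\label{thm:four}
With high probability, a random $4$-regular graph on $n$ vertices admits injective maps $f,g\colon V\to\R$ which have the same edge lengths, but are not congruent on any set of more than $n^{o(1)}$ vertices.
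\end{theorem}

\paragraph{Related notions of rigidity.}
For generic point sets, rigidity is a property of the graph alone. It has been studied for random graphs in \cite{LNPR,Pel} and for expanders in \cite{KLM}. Universal rigidity depends on the points even in the generic case. It is related to positive semidefinite stresses \cite{Con,GT}, and it is the condition under which semidefinite programming localises a sensor network exactly \cite{SY}. The standard examples which work for all points in general position are grown from a clique by trilateration \cite{ZSY}, and we know of no earlier examples of large girth. Expanders have also been used in matrix completion \cite{BJ,HSS}. Those results assume incoherence or a norm bound, which arbitrary point sets need not satisfy.

\medskip
Section~\ref{sec:outline} sketches the arguments, and Sections~\ref{sec:geom} and~\ref{sec:scaling} contain the tools. Theorems~\ref{thm:main}--\ref{thm:random} are proved in Sections~\ref{sec:proofs} and~\ref{sec:alg}, and Theorem~\ref{thm:four} in Sections~\ref{sec:setup} and~\ref{sec:four}. Section~\ref{sec:concl} lists some open problems.

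\section{Outline of the proofs}\label{sec:outline}

Let $g$ be a realisation, and let $M$ be the squared distance matrix of $f$ minus that of $g$. It vanishes on the diagonal and on the edges. Its rank may be large, but it has at most $d+1$ negative eigenvalues. We show that any such matrix vanishes on a large principal submatrix.

A spectral estimate, in the style of Hoffman's bound and Lov\'asz's theta function \cite{Lov}, shows that the negative part of $M$ cannot have its diagonal spread evenly over many vertices. Rescaling a row and the corresponding column preserves both the zeros and the inertia of $M$. We therefore fix a tiny $\theta$ and shrink rows and columns until this diagonal is at most $\theta$ everywhere, with equality at each vertex that was shrunk. By the estimate, few vertices were shrunk. On the others, $M$ was tiny to begin with.

Rescaling before applying a spectral bound is an idea of Forster \cite{For}, and Kwan and Wigderson \cite{KwW} combined matrix scaling with inertia. The point here is to cap the scaling factors at $1$. The capped scaling always exists, and it singles out the exceptional vertices.

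For Theorem~\ref{thm:four}, we colour the edges red and blue so that each red component meets each blue component at most once. We use a few of the edges to find many short directed cycles, and make each of them monochromatic. These cycles act as sinks, and the remaining random edges attach only small trees to them. The few pairs of components which meet twice are far apart, and can be repaired separately.

\section{Geometric lemmas}\label{sec:geom}

For $h\colon V\to\R^D$, let $\Delta_h$ be the matrix with entries $\|h(u)-h(v)\|^2$. Whenever $\sum_vx_v=0$, we have
\begin{equation}\label{eq:neg}
x^T\Delta_hx=-2\Big\|\sum_vx_vh(v)\Big\|^2 .
\end{equation}
Conversely, by Schoenberg's theorem \cite{Sch}, a symmetric matrix $\Delta$ with zero diagonal is of the form $\Delta_h$ if $x^T\Delta x\le0$ for all such $x$. So these matrices form a convex cone. Writing $J$ for the all-ones matrix, the cone contains
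\begin{equation}\label{eq:interior}
t(J-I)+Z
\end{equation}
for every $t>0$ and every symmetric $Z$ with zero diagonal and entries in $[-t/n,t/n]$.

\begin{lemma}\label{lem:inertia}
If $f\colon V\to\R^d$ and $g\colon V\to\R^D$, then $\Delta_f-\Delta_g$ has at most $d+1$ negative eigenvalues.
\end{lemma}

\begin{proof}
By \eqref{eq:neg}, it is positive semidefinite on the subspace given by $\sum x_v=0$ and $\sum x_vf(v)=0$. This subspace has codimension at most $d+1$.
\end{proof}

The next lemma is the usual trilateration step.

\begin{lemma}\label{lem:tri}
Let $v\notin U$ have neighbours $u_1,\dots,u_m\in U$ whose images under $f$ affinely span $f(U)$. Then a realisation which preserves the distances in $U$ also preserves those in $U\cup\{v\}$. The new squared distances can be computed from the known ones by linear algebra.
\end{lemma}

\begin{proof}
Let $g$ be such a realisation and let $u\in U$. Write $f(u)=\sum c_if(u_i)$ with $\sum c_i=1$. By \eqref{eq:neg}, such coefficients can be found from the distances in $U$, and we also have $g(u)=\sum c_ig(u_i)$. Hence, for both $h=f$ and $h=g$,
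\[
\Delta_h(v,u)=\sum_ic_i\Delta_h(v,u_i)-\sum_{i<j}c_ic_j\Delta_h(u_i,u_j).
\]
The right-hand side is the same for both maps.
\end{proof}

Our last lemma is the easy direction of Garamv\"olgyi's criterion for global rigidity in $\R$ \cite{Gar}. Isolated vertices count as monochromatic components.

\begin{lemma}\label{lem:grid}
Suppose the edges of $G$ are coloured red and blue so that every red component and every blue component share at most one vertex. Then there are injective $f,g\colon V\to\R$ with the same edge lengths, such that any set on which they are congruent lies in one monochromatic component.
\end{lemma}

\begin{proof}
Label the components by reals which are linearly independent over $\mathbb Q$. Let $a(v)$ and $b(v)$ be the labels of the red and blue components of $v$. Then $f=a+b$ and $g=a-b$ are injective, and
\[
\Delta_f(u,v)-\Delta_g(u,v)=4(a(u)-a(v))(b(u)-b(v)).
\]
This vanishes exactly when $u$ and $v$ share a component. If distinct $u,v$ share a component, then a vertex outside it cannot share a component with both of them. The last assertion follows.
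\end{proof}

\section{Scaling matrices with few negative eigenvalues}\label{sec:scaling}

It is convenient to work with weighted expanders.

\begin{definition}
A graph on $n$ vertices is an \emph{$\eta$-expander} if there is a symmetric non-negative matrix $A$, supported on its edges, with row sums at most $2$ and with $\|A-J/n\|\le\eta$ in operator norm.
\end{definition}

Dividing the adjacency matrix by $k$ shows that an $(n,k,\lambda)$-graph is a $(\lambda/k)$-expander. We always have $\eta\ge1/n$, since $A$ has zero diagonal.

For a real symmetric matrix $X$, write $X=X^+-X^-$, where $X^+$ and $X^-$ are positive semidefinite and $X^+X^-=0$.

\begin{lemma}\label{lem:scale}
Let $M$ be real symmetric and let $\theta>0$. There is a diagonal matrix $S$ with entries $s_v\in(0,1]$ such that $X=SMS$ satisfies $X^-_{vv}\le\theta$ for all $v$, with equality whenever $s_v<1$.
\end{lemma}

\begin{proof}
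First observe that if $X=P-Q$ with $P,Q$ positive semidefinite, then $\tr X^-\le\tr Q$. Indeed, if $\Pi$ is the projection onto the range of $X^-$, then $\tr X^-=-\tr(\Pi X)\le\tr(\Pi Q)\le\tr Q$.

Now consider the function
\[
\Psi(s)=\theta\sum_v\log s_v^2-\tr(SMS)^-
\]
on $(0,1]^V$. It is continuous and tends to $-\infty$ as any coordinate tends to $0$, so it attains a maximum. Let $X=SMS$ at a maximiser.

Multiplying $s_v$ by $\sqrt t$ replaces $X$ by $TX^+T-TX^-T$, where $T$ is the identity matrix with its $v$th diagonal entry changed to $\sqrt t$. By the observation, this increases $\Psi$ by at least
\[
\theta\log t-(t-1)X^-_{vv}.
\]
If $X^-_{vv}>\theta$, this is positive for $t$ slightly below $1$. If $X^-_{vv}<\theta$, it is positive for $t$ slightly above $1$, and such a $t$ is allowed when $s_v<1$. Both contradict maximality.
\end{proof}

\begin{lemma}\label{lem:key}
Let $G$ be an $\eta$-expander with matrix $A$. Let $M$ be a real symmetric matrix with zero diagonal and at most $r\ge1$ negative eigenvalues. Suppose that $|M_{uv}|\le\delta$ for all edges $uv$ outside a set $F$ with $\sum_{uv\in F}A_{uv}\le\gamma n/2$. Then there is a set $U$ with
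\[
|V\setminus U|\le\big(3r\eta+\sqrt{2r\gamma}\big)n
\qquad\text{and}\qquad
|M_{uv}|\le4\delta/\eta\quad\text{for all }u,v\in U.
\]
If $\delta=0$, the constant $3$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Let $\theta>0$, take $X=SMS$ from Lemma~\ref{lem:scale}, and set $U=\{v:s_v=1\}$. Since $X$ has zero diagonal, $X^+$ and $X^-$ have the same diagonal entries $a_v\le\theta$. Hence
\begin{equation}\label{eq:entries}
|X^\pm_{uv}|\le\sqrt{a_ua_v}\le\theta .
\end{equation}
In particular $|M_{uv}|=|X_{uv}|\le2\theta$ for $u,v\in U$. Define $x$ by $\sum_va_v=x\theta n$. As $a_v=\theta$ outside $U$, we have $|V\setminus U|\le xn$.

Let $Y^\pm=X^\pm\circ X^-$ be the entrywise products, and write $\langle\cdot,\cdot\rangle$ for the trace inner product. By Sylvester's law of inertia, $X^-$ has rank at most $r$. Therefore
\[
\langle J,Y^+\rangle=\tr(X^+X^-)=0
\qquad\text{and}\qquad
\langle J,Y^-\rangle=\tr\big((X^-)^2\big)\ge\frac{(x\theta n)^2}{r}.
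\]
By the Schur product theorem, $Y^+$ and $Y^-$ are positive semidefinite. Each has trace $\sum a_v^2\le x\theta^2n$, so $|\langle A-J/n,Y^\pm\rangle|\le\eta x\theta^2n$. Since $Y^+-Y^-=X\circ X^-$, we obtain
\[
\frac{x^2\theta^2n}{r}\le\langle J/n,Y^--Y^+\rangle\le2\eta x\theta^2n+\sum_{u,v}A_{uv}|X_{uv}||X^-_{uv}|.
\]
On edges outside $F$ we have $|X_{uv}|\le|M_{uv}|\le\delta$ and $|X^-_{uv}|\le(a_u+a_v)/2$. As the row sums of $A$ are at most $2$, these edges contribute at most $2\delta x\theta n$ to the last sum. By \eqref{eq:entries}, the edges of $F$ contribute at most $2\theta^2\gamma n$. Thus $x^2\le2r(\eta+\delta/\theta)x+2r\gamma$, and so
\[
x\le2r(\eta+\delta/\theta)+\sqrt{2r\gamma}.
\]
If $\delta>0$, take $\theta=2\delta/\eta$. If $\delta=0$, take $2\theta$ smaller than every non-zero $|M_{uv}|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stable}}\label{sec:proofs}

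\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Apply Lemma~\ref{lem:key} to $M=\Delta_f-\Delta_g$, with $A$ the adjacency matrix divided by $k$ and $\eta=\lambda/k$. By Lemma~\ref{lem:inertia} we may take $r=d+1$.
\end{proof}

The set found in this way depends on $g$. Convexity lets us choose one set for all $g$.

\begin{lemma}\label{lem:uniform}
Let $G$ be an $\eta$-expander, $f\colon V\to\R^d$ and $\delta\ge0$. There is a set $U$ with $|V\setminus U|\le3(d+1)\eta n$ and the following property. If $|\Delta_f-\Delta_g|\le\delta$ on every edge, then $|\Delta_f-\Delta_g|\le4n^4\delta/\eta$ on every pair in $U$. If $\delta=0$, the constant $3$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Put $\rho=4n^4\delta/\eta$. Let $e_1,\dots,e_m$ be the pairs on which some admissible $g$ has error greater than $\rho$; we may assume $m\ge1$. Choose such a map $g_j$ for each $e_j$. Take independent uniform $t_1,\dots,t_m\in[m+1]$ and set
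\[
M=\sum_j\frac{t_j}{m(m+1)}(\Delta_f-\Delta_{g_j}).
\]
The coefficients sum to at most $1$. So $M=\Delta_f-\Delta_g$ for some $g$, and $|M|\le\delta$ on the edges.

As $t_j$ varies with the other variables fixed, the values of $M(e_j)$ are more than $\rho/(m(m+1))$ apart. Since $2m(m+1)\le n^4$, at most one of them has absolute value at most $4\delta/\eta$. By a union bound, some choice of the $t_j$ gives $|M(e_j)|>4\delta/\eta$ for all $j$. The set given by Lemma~\ref{lem:key} for this $M$ contains none of the pairs $e_j$.
\end{proof}

We will use the following property of a graph:
\begin{equation}\label{eq:star}
\text{every set $B$ with $1\le|B|\le n/2$ contains a vertex with at least $d+1$ neighbours outside $B$.}
\end{equation}
If \eqref{eq:star} holds and $f$ is in general position, then repeated use of Lemma~\ref{lem:tri} extends any set of at least $n/2$ vertices to $V$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
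The first statement is Lemma~\ref{lem:uniform} with $\delta=0$. If $\lambda\le k/(4d+4)$, it gives a set of at least $n/2$ vertices, so it remains to check \eqref{eq:star}.

We have $\lambda\ge1$, and hence $k\ge4d+4$ and $k-\lambda\ge7k/8$. For $1\le|B|\le n/2$, the standard eigenvalue bound on cuts gives
\[
e(B,V\setminus B)\ge(k-\lambda)\frac{|B|(n-|B|)}{n}\ge\frac{7k}{16}|B|>d|B|.\qedhere
\]
\end{proof}

To see that Theorem~\ref{thm:main} is optimal up to constants, take a complete multipartite graph with $t\ge d+1$ parts of size $n/t\ge2$. Here $\lambda/k=1/(t-1)$.

For the first statement, map $d$ of the parts to the $d$ standard basis vectors, and all other vertices to the origin. Moving the vertices of those $d$ parts to distinct orthonormal vectors gives a realisation. So a universally reconstructible set misses at least $d(n/t-1)$ vertices.

For the second, take $t=d+1$, so that $\lambda=k/d$. Place the parts in general position very near the $d+1$ vertices of a regular simplex of side $1$. By \eqref{eq:interior}, we can keep the edge lengths and give all non-edges length $1$. So this framework is not universally rigid.

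\section{The algorithmic setting}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\delta=1/(32n^5)$. Let $\mathcal F$ be the set of matrices $\Delta_g$ which are within $\delta$ of the given value on every edge, and whose entries are at most $L+1$.

By Schoenberg's theorem, $\mathcal F$ is a convex body in $\R^{\binom n2}$ defined by linear inequalities and one semidefinite constraint. By \eqref{eq:interior}, it contains a cube of side $\delta/n$ centred at $\Delta_f+\frac\delta2(J-I)$. Hence the ellipsoid method \cite{GLS} computes the minimum and maximum of each entry over $\mathcal F$, to within $1/8$, in polynomial time.

Call a pair \emph{settled} if its two computed values differ by at most $1/2$. For a settled pair, the integer $\Delta_f(u,v)$ lies in a known interval of length at most $3/4$, and so is known exactly. The algorithm finds a maximal matching of unsettled pairs and lets $U$ be the set of unmatched vertices. All pairs in $U$ are settled. It then enlarges $U$ using Lemma~\ref{lem:tri} for as long as possible. Every squared distance computed is an integer of size at most $L$, so this also takes polynomial time.

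Suppose that $G$ is an $\eta$-expander. Since $\eta\ge1/n$, we have $4n^4\delta/\eta\le1/8$. So all pairs in the set given by Lemma~\ref{lem:uniform} are settled. Every edge of the matching has an endpoint outside that set, and therefore
\begin{equation}\label{eq:alg}
|V\setminus U|\le6(d+1)\eta n.
\end{equation}
If this is at most $n/2$, the map $f$ is in general position and \eqref{eq:star} holds, then the last phase ends with $U=V$. These conditions hold under the final hypothesis of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use the following result of Feige and Ofek \cite{FO}, in the form given in \cite[Theorem 1.1]{LLV}. Let $np$ exceed a large constant, and delete from $G(n,p)$ all edges at vertices of degree more than $2np$. With high probability, the remaining adjacency matrix $A'$ satisfies $\|A'-pJ\|=O(\sqrt{np})$.

Taking $A=A'/(np)$ shows that $G(n,p)$ is an $O(1/\sqrt{np})$-expander. The first statement now follows from Lemma~\ref{lem:uniform} and \eqref{eq:alg}; for smaller $np$ it is vacuous.

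When the process reaches minimum degree $d+1$, it contains $G(n,\log n/(2n))$ with high probability under the usual coupling. So it is an $o(1)$-expander. At that moment it also satisfies \eqref{eq:star} with high probability, by \cite[Proposition 2.3]{LNPR}. We conclude as in the proofs of Theorems~\ref{thm:main} and~\ref{thm:alg}.
\end{proof}

The problem posed in \cite{MNPS} asks for a running time which depends only on $n$.

\begin{corollary}\label{cor:line}
Let $p\gg\log n/n$. With high probability, $G(n,p)$ has the following property. For every injective $f\colon[n]\to\mathbb Q$, a map with the same edge lengths can be found from those lengths using polynomially many in $n$ arithmetic operations.
\end{corollary}

\begin{proof}
Let $\ell$ be the vector of edge lengths. The algorithm of Frank and Tardos \cite{FT} finds, in strongly polynomial time, an integer vector $\ell'$ with polynomially many in $n$ digits such that $\ell\cdot b$ and $\ell'\cdot b$ have the same sign for all integer vectors $b$ with $\|b\|_1\le n$.

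An injective placement on the line corresponds to an orientation of the edges for which the signed sums of lengths vanish along cycles, and do not vanish along paths. Thus the same orientations work for $\ell$ and for $\ell'$.

With high probability $G(n,p)$ contains the graph in Theorem~\ref{thm:random}(2) for $d=1$. Being an $\eta$-expander and satisfying \eqref{eq:star} are both preserved by adding edges. So our algorithm, applied to $\ell'$, recovers all distances and hence such an orientation.
\end{proof}

\section{Setting up the colouring of a random $4$-regular graph}\label{sec:setup}

Let $V=\mathbb Z_n$ and let $\pi$ be a uniformly random cyclic permutation of $V$. Let $G$ be the multigraph with directed edges $v\to v+1$, called \emph{steps}, and $v\to\pi(v)$, called \emph{jumps}. Kim and Wormald \cite{KiW} proved that the random $4$-regular graph is contiguous to the union of two random Hamilton cycles conditioned to be edge-disjoint. That condition has probability bounded away from $0$, so it suffices to prove Theorem~\ref{thm:four} for $G$.

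After $o(n)$ values of $\pi$ have been revealed, any further value of $\pi$ or $\pi^{-1}$ is uniform on a set of $(1-o(1))n$ vertices. We use this throughout.

Put $D=10^5$, $w=\lceil\log n\rceil$ and $N=\lfloor n/w\rfloor$. Cut $\mathbb Z_n$ into $N$ intervals of length $w$ or $w+1$, called \emph{blocks}, and number them in order. The \emph{ports} of a block are its vertices at distance $20,40,\dots,20D$ from its last vertex. Jumps starting at ports are \emph{early}, and the others are \emph{late}. In this section we reveal only the early jumps.

Let $G_1$ consist of the steps and the early jumps. Let $K$ be the directed multigraph on the blocks with one arc for each early jump. We make three definitions.
\begin{itemize}
\item An early jump is \emph{crowded} if its head is within distance $20(D+1)$ of an end of a block, or within distance $20$ of the head of another early jump.
\item A block is \emph{good} if it has in-degree at most $10D$ in $K$, it is incident with no loop and no parallel arcs, and no crowded jump has an endpoint in it, in a block next to it, or in one of its neighbours in $K$.
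\item A trail in $G_1$, with directions ignored, is \emph{tight} if it never makes ten steps in a row.
\end{itemize}

\begin{lemma}\label{lem:early}
With high probability, the following hold.
\begin{enumerate}
\item At least $4N/5$ blocks are good.
\item For any two sets of at least $N/100$ blocks, $K$ has an arc from the first to the second.
\item There is no tight closed trail, and every tight directed path has $o(\log n)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $N/10$ blocks have in-degree above $10D$. There are $O(n/w)$ early jumps, and a union bound shows that a given block violates one of the other conditions with probability $O(1/w)$. Markov's inequality gives (1).

For (2), fix the two sets. Each of at least $DN/100$ ports jumps into the second set with conditional probability at least $1/200$. So the failure probability is at most $e^{-5N}$, and there are at most $4^N$ pairs of sets.

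For (3), consider a tight closed trail. It contains a jump. Distinct ports are at least $20$ apart, so no run of steps joins the tails of two jumps. There are as many heads as tails, so every run joins a head to a tail. We therefore obtain distinct ports $x_1,\dots,x_j$ with $\pi(x_i)$ within distance $9$ of $x_{i+1}$, where indices are taken cyclically. The expected number of such sequences is at most $\sum_{j\ge1}(20D/w)^j=o(1)$.

Similarly, a tight directed path with $j+1$ jumps exists with probability at most $n(20D/w)^j$. This is $o(1)$ for $j=\lceil2\log n/\log\log n\rceil$.
\end{proof}

From now on we fix early jumps satisfying Lemma~\ref{lem:early}. The next lemma is a standard expansion argument.

\begin{lemma}\label{lem:cycle}
Every set $\mathcal A$ of at least $N/10$ blocks contains a directed cycle of $K$ of length $O(\log n)$.
\end{lemma}

\begin{proof}
Put $m=\lceil N/100\rceil$. For $\mathcal X\subseteq\mathcal A$, let $\mathcal X^+$ consist of $\mathcal X$ and its out-neighbours in $\mathcal A$. Let $\mathcal B\subseteq\mathcal A$ be maximal subject to $|\mathcal B|\le2m$ and $|\mathcal B^+|\le2|\mathcal B|$. If $|\mathcal B|\ge m$, then Lemma~\ref{lem:early}(2) gives $|\mathcal B^+|\ge|\mathcal A|-m>4m$, a contradiction. So $|\mathcal B|<m$.

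By maximality, every non-empty $\mathcal X\subseteq\mathcal A\setminus\mathcal B$ with $|\mathcal X|<m$ satisfies $|\mathcal X^+\setminus\mathcal B|>2|\mathcal X|$. Hence all but $m$ blocks of $\mathcal A$ reach at least $m$ blocks by paths in $\mathcal A$ of length $O(\log n)$. The same holds with directions reversed. Choose a block with both properties, and use Lemma~\ref{lem:early}(2) to join the blocks it reaches to the blocks reaching it.
\end{proof}

Start with $\mathcal A$ equal to the set of good blocks of even index, so that $|\mathcal A|\ge N/4$. While $|\mathcal A|\ge N/10$, choose a shortest directed cycle in $\mathcal A$, and remove from $\mathcal A$ its blocks and all their neighbours in $K$. Assign to the cycle whichever of red and blue has so far received fewer blocks. Call these cycles and their blocks \emph{planted}.

Good blocks have bounded degree in $K$, so each colour receives $\Omega(N)$ blocks. A shortest directed cycle has no chords. Hence the only early jumps between planted blocks are the arcs of the planted cycles.

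We now colour $G$ so that \emph{every vertex has one outgoing edge of each colour}. It is enough to colour the steps. Consider a block on a planted cycle of colour $c$, and let $x$ be the port at which the cycle leaves it. The steps leaving the vertices of the block before $x$ get colour $c$. The step leaving $x$ gets the other colour, so that the jump from $x$ has colour $c$. All other steps are \emph{ordinary}, and are coloured by the parity of their tail in $\{0,\dots,n-1\}$.

The \emph{core} of a planted cycle is the set of vertices of its blocks up to and including these ports $x$. Its arcs are not crowded, so they land before all ports. Hence the core spans a connected subgraph of colour $c$ which contains a directed cycle.

A \emph{piece} is a monochromatic component of $G_1$. As each vertex has one outgoing edge of each colour in $G$, there are two kinds of piece. Either a piece contains a directed cycle and no late jump of its colour starts in it, or it is a tree and exactly one such jump starts in it.

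\begin{lemma}\label{lem:pieces}
There are a constant $\beta>0$ and a bound $b=n^{o(1)}$ such that the following hold.
\begin{enumerate}
\item Every piece has at most $b$ vertices.
\item For each colour, the pieces which are trees cover at most $(1-\beta)n$ vertices.
\item No closed trail in $G_1$ uses both colours and changes colour at most six times.
\end{enumerate}
\end{lemma}

\begin{proof}
A monochromatic directed path or cycle in $G_1$ which avoids the cores of its colour is tight. So by Lemma~\ref{lem:early}(3), each vertex of a piece has a directed path of length $o(\log n)$ to the root of the piece or to a core. A piece contains at most one core of its colour, and a core has $O(w\log n)$ vertices. Since in-degrees are at most $2$, statement (1) follows. Statement (2) holds because the cores of each colour cover $\Omega(n)$ vertices.

Suppose that $T$ is a trail as in (3). It cannot make ten ordinary steps in a row, as these involve at least eight changes of colour. By Lemma~\ref{lem:early}(3), it must therefore meet a planted block. Let $W$ be the union of the blocks of the corresponding planted cycle.

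Suppose that $T$ leaves $W$, along a step or an early jump. It then enters a block $Y$ which is not planted and contains no endpoint of a crowded jump. In $Y$, the endpoints of early jumps are at distance at least $20$ from each other and from the ends of $Y$. All other vertices of $Y$ have degree $2$ in $G_1$. So $T$ makes ten ordinary steps in a row, which is impossible.

Thus $T$ lies in $G_1[W]$. This graph has only one cycle, and that cycle is monochromatic, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

We now reveal the late jumps, whose colours are already determined by their tails. Put $s=\lceil b^2\log^2n\rceil$.

\begin{lemma}\label{lem:small}
With high probability, every monochromatic component of $G$ has at most $s$ vertices.
\end{lemma}

\begin{proof}
Every red component consists of the vertices which have a directed red path to some red piece $P$. Explore this set starting from $P$. At each stage take an unprocessed vertex $y$, and reveal $\pi^{-1}(y)$ if it is unknown. If the jump to $y$ is late and red, add the red piece containing $\pi^{-1}(y)$.

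Each stage adds at most $b$ vertices. Only trees are added, and each tree corresponds to one value of $\pi^{-1}(y)$. So by Lemma~\ref{lem:pieces}(2), during the first $s$ stages the conditional expected number added is at most $(1+o(1))(1-\beta)\le1-\beta/2$. If the set has more than $s$ vertices, then the first $s$ stages add at least $s-b$ vertices. By Azuma's inequality, this has probability $\exp(-\Omega(s/b^2))=o(1/n)$.

A union bound over $P$ completes the proof for red, and blue is identical.
\end{proof}

Let $\Gamma$ be the bipartite multigraph whose nodes are the monochromatic components of $G$, where each vertex of $G$ gives an edge between its red and its blue component. Define $\Gamma_1$ in the same way from the pieces. By Lemma~\ref{lem:pieces}(3), $\Gamma_1$ has no cycle of length at most six.

\begin{lemma}\label{lem:tangle}
With high probability, no connected subgraph of $\Gamma$ with at most five nodes has more edges than nodes.
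\end{lemma}

\begin{proof}
Consider the following explorations. Choose a vertex and a colour, and find the corresponding component by revealing $\pi(y)$ and $\pi^{-1}(y)$ for each of its vertices $y$ in turn. Then, up to four times, choose a vertex found so far and a colour, and find that component in the same way. Abandon the exploration if a component exceeds $s$ vertices. Indexing vertices by the order in which they are found, there are $n^{1+o(1)}$ explorations, and each reveals $n^{o(1)}$ jumps.

Call two vertices \emph{near} if they are linked by a chain of at most seven pieces, with consecutive pieces intersecting. Each vertex is near $n^{o(1)}$ others. A late jump revealed from $y$ is a \emph{collision} if its other endpoint is near $y$, or near an endpoint of a late jump revealed earlier. A given exploration has two collisions with probability $n^{-2+o(1)}$. So with high probability none does.

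Assume this and the conclusion of Lemma~\ref{lem:small}. Suppose that a connected subgraph $H$ of $\Gamma$ has $j\le5$ nodes and $j+1$ edges. Some exploration finds all of its components. Form a graph $\Lambda$ whose nodes are the pieces of these components. Its edges are the late jumps of these components, together with the $j+1$ edges of $H$, viewed as edges of $\Gamma_1$. Contracting the late jumps gives $H$, so $\Lambda$ has at least two independent cycles.

The $j+1\le6$ edges from $\Gamma_1$ form a forest. Contracting them instead therefore preserves the number of independent cycles, and leaves only late jumps. Add these jumps in the order in which they were revealed. Each one that is not a collision leads to a node touched neither by its other end nor by an earlier jump. So the non-collisions form a forest, and there are at least two collisions. This is a contradiction.
\end{proof}

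\begin{proof}[Proof of Theorem~\ref{thm:four}]
Assume the conclusions of Lemmas~\ref{lem:small} and~\ref{lem:tangle}. Call a blue component \emph{faulty} if it meets some red component in at least two vertices, that is, if it lies on a double edge of $\Gamma$. Recolour all edges of the faulty components red.

No red component meets two faulty components, since this would give two double edges in a connected subgraph of $\Gamma$ with at most five nodes. So each new red component is either an old one, or the union of the old ones meeting a single faulty component $B$. In particular it has at most $s^2=n^{o(1)}$ vertices. Each new blue component is a single vertex or an old component which is not faulty.

Suppose that a new blue component $B'$ meets a new red component twice. As $B'$ is not faulty, it meets two distinct old red components, and both of them meet the same faulty component $B$. This gives a $4$-cycle through $B$ in $\Gamma$. Together with the double edge at $B$, it contradicts Lemma~\ref{lem:tangle}.

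Hence the new colouring satisfies the hypothesis of Lemma~\ref{lem:grid}, and all its components have $n^{o(1)}$ vertices. The theorem follows.
\end{proof}

\section{Concluding remarks and further work}\label{sec:concl}

Theorem~\ref{thm:main} has the right dependence on $\lambda/k$, but it only applies to sparse graphs once the degree is of order $d^2$. It would be interesting to find explicit graphs of degree close to linear in $d$ which are universally rigid for all point sets in general position.

Theorem~\ref{thm:stable} shows that a small constant proportion of the distances may be corrupted arbitrarily without losing most of the point set. Our algorithm does not handle such corruptions, and we leave efficient decoding open.

Finally, Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} asked for the smallest degree at which a random regular graph is globally rigid in $\R$. By Theorem~\ref{thm:four} it is at least $5$. Our colouring needs two outgoing edges at every vertex, one of each colour, so it does not extend to degree $5$, and we do not know the answer there.

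\end{document}
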